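\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{On the number of centers of planar polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract:} Two classical mechanisms produce centers in planar polynomial systems. One is a Liouvillian first integral. The other is an algebraic map which folds the system onto a nonsingular equation. We prove that each of them gives at most $[(n^2+1)/2]$ centers in degree $n$, and that this bound is sharp. The bound was known for Hamiltonian systems. No assumption is made on the singular points. The main tool is a generalized cofactor which exists for every system and is preserved by algebraic maps.}

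\section{Introduction and main results}

Let
\begin{equation}\label{sys}
\dot x=P(x,y),\qquad \dot y=Q(x,y)
\end{equation}
be a real polynomial system of degree at most $n$. A center is an isolated singular point, possibly degenerate, with a punctured neighborhood filled by closed orbits. We assume that $P$ and $Q$ are coprime, since removing a common factor destroys no center. Write $C(n)$ for the largest possible number of centers of \eqref{sys}.

Every center has index $1$, and index estimates of the kind obtained by Khovanskii \cite{Kh} lead to
$$C(n)\le \frac{n^2+n}{2}.$$
Cima, Gasull and Ma\~nosas \cite{CGM1} proved that the maximal number of centers of a Hamiltonian system is $[(n^2+1)/2]$. For general systems the known bounds are
$$\Big[\frac{n^2+1}{2}\Big]\le C(n)\le \frac{n^2+n}{2}-1,\qquad n\ge2,$$
see \cite{CGM2,Ga}. They give $C(2)=2$ and $C(3)=5$. Finding $C(n)$ for $n\ge4$ is Problem 10 in the list of Gasull \cite{Ga}.

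We solve this problem for the two classical kinds of centers, studied by \.Zo\l\k{a}dek \cite{Zo} and by Christopher and Schlomiuk \cite{CS}.

A center $p$ is called {\it algebraically reducible} if
\begin{equation}\label{red}
\dot g=h(f,g)\,\dot f
\end{equation}
along the solutions, for some $f,g,h$ as follows. The germs $f,g$ are holomorphic at $p$, algebraic over $\C(x,y)$, and satisfy $df\wedge dg\not\equiv0$. The germ $h(u,v)$ is holomorphic at $(f(p),g(p))$ and algebraic over $\C(u,v)$. For example, a nondegenerate center on an axis of symmetry $x=0$ is reducible with $(f,g)=(y,x^2)$. Let $C_r(n)$ be the largest number of algebraically reducible centers of a system \eqref{sys}. Here $f,g,h$ may have any degrees and may vary from one center to another.

Let $C_L(n)$ be the largest number of centers of a system \eqref{sys} with a Liouvillian first integral in the sense of Singer \cite{Si}. This class includes the systems with a rational, Darboux or elementary first integral.

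We obtain the following.

$(1)$ \ $C_r(n)=\big[\frac{n^2+1}{2}\big]$ for all $n\ge1$.

$(2)$ \ Let an arbitrary system \eqref{sys} have $c$ centers, of which $j$ are nondegenerate and not algebraically reducible. Then
$$c\le\Big[\frac{n^2+1+j}{2}\Big].$$

$(3)$ \ $C_L(n)=\big[\frac{n^2+1}{2}\big]$ for all $n\ge1$.

These results do not determine $C(n)$ itself, because we do not prove the bound for centers of neither kind. They show that a system with more than $[(n^2+1)/2]$ centers must have no Liouvillian first integral, and must have a nondegenerate center which is not algebraically reducible.

The use of signs in the Euler--Jacobi formula goes back to Petrovskii \cite{Pe}; see also \cite{Kh,CGM2}. We combine it with the residue method of Bott \cite{Bo} and with the birational theory of foliations \cite{Br}. The new ingredient is the positive cofactor constructed in Section 3. Statements (1) and (2) form Theorem 4.1, and (3) is Theorem 5.1.

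\section{Preliminary results}

Let $Y$ be a smooth complex projective surface. A foliation $\F$ on $Y$ is given by local holomorphic vector fields $V=A\partial_x+B\partial_y$ with isolated zeros, defined up to units. They generate a line bundle, whose dual we denote by $L$. A local section of $L$ is identified with its value on $V$. In particular, a $1$-form $\xi$ gives the section $\xi(V)$. The ideal $(A,B)$ defines the singular scheme $Z$, and there is an exact sequence
\begin{equation}\label{kos}
0\to\Omega^2\otimes L^{-1}\to\Omega^1\to I_ZL\to0 .
\end{equation}

Put $\A=H^0(Z,L|_Z)=\bigoplus_p\A_p$, where $\A_p\cong\mathcal O_p/(A,B)$ has dimension $\mu_p$. The Grothendieck residue defines nondegenerate symmetric forms
$$\langle a,b\rangle_p=\operatorname{Res}_p\frac{ab\,dx\wedge dy}{AB},\qquad \langle a,b\rangle=\sum_p\langle a,b\rangle_p ,$$
see \cite[Ch.~5]{GH}. They depend neither on the coordinates nor on the choice of $V$. If the eigenvalues $\lambda_1,\lambda_2$ of $V$ at $p$ are nonzero, then $\langle a,b\rangle_p=a(p)b(p)/(\lambda_1\lambda_2)$.

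{\bf Definition 2.1.} A {\it cofactor} $K$ of $\F$ consists of holomorphic sections $K_i$ of $L$ on an open cover of $Y$, and a cocycle $\theta_{ij}$ of holomorphic $1$-forms, such that
$$K_i-K_j=\theta_{ij}(V).$$

A cofactor has a restriction $K|_Z\in\A$, and hence a value $K(p)$ at each singular point once $V$ is chosen. Its cocycle gives a class $[K]\in H^1(Y,\Omega^1)=H^{1,1}(Y)$. Neither changes when $K_i$ is replaced by $K_i+\xi_i(V)$ and $\theta_{ij}$ by $\theta_{ij}+\xi_i-\xi_j$. We write $\equiv$ for equality in $\A_p$.

A global section of $L$ is a cofactor of class zero. An invariant curve $C$ with local equations $f_i$ has the cofactor $K_C$ given by $V(f_i)/f_i$ and $d\log(f_i/f_j)$. We normalize classes so that $[K_C]=[C]$, and define $K_D$ by linearity for combinations $D$ of invariant curves.

Suppose that $V(p)=0$ and $V(f)=kf$ for a nonzero formal series $f$ at $p$. The lowest homogeneous part of $f$ is an eigenvector of the linear part of $V$. Therefore
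\begin{equation}\label{eig}
k(p)=a\lambda_1+b\lambda_2\quad\hbox{for some integers } a,b\ge0 .
\end{equation}

The first lemma is a form of the residue formula of \cite{Bo,CL}, and the proof is Bott's.

{\bf Lemma 2.1.} {\it Any two cofactors satisfy $\langle K,K'\rangle=[K]\cdot[K']$.}

{\bf Proof.} We may assume that each singular point lies in only one set of the cover. A partition of unity gives smooth $(1,0)$-forms $\beta_i$, vanishing near $Z$, with $\beta_i-\beta_j=\theta_{ij}$. Then $\Theta=\db\beta_i$ is a global form representing a fixed multiple of $[K]$. Also $\kappa=K_i-\beta_i(V)$ is a global smooth section of $L$.

On $Y\setminus Z$ choose a smooth $L^{-1}$-valued $(1,0)$-form $\tau$ with $\tau(V)=1$, such that near $Z$
$$\tau=\frac{\bar A\,dx+\bar B\,dy}{|A|^2+|B|^2}.$$
Since $(\beta_i+\kappa\tau)(V)=K_i$ is holomorphic, the contraction of $\Theta+\db(\kappa\tau)$ with $V$ vanishes. The same holds for $K'$, so the product of these two forms is zero. Hence, outside $Z$,
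$$\Theta\wedge\Theta'=-d\big(\kappa\tau\wedge\Theta'+\kappa'\tau\wedge\Theta+\kappa\kappa'\,\tau\wedge\db\tau\big).$$
By the Stokes theorem, $\int_Y\Theta\wedge\Theta'$ is the sum of the integrals of $K_iK_i'\,\tau\wedge\db\tau$ over small spheres around the singular points. Up to a universal factor these are the residues, written with the Bochner--Martinelli kernel \cite[Ch.~5]{GH}.

Thus the formula holds up to a universal constant. For the radial foliation of $\PP^2$ and the cofactor of an invariant line, both sides equal $1$. The lemma is proved.

{\bf Lemma 2.2.} {\it The pairs $(K|_Z,[K])$, where $K$ runs over all cofactors, form a subspace $\Lambda$ of half dimension in $\A\oplus H^{1,1}(Y)$.}

{\bf Proof.} Let $\delta:\A\to H^1(I_ZL)$ be the connecting map. Its kernel $S$ is the image of $H^0(L)$. Let $r':H^1(\Omega^1)\to H^1(I_ZL)$ and $r:H^1(\Omega^1)\to H^1(L)$ be the natural maps. By Definition 2.1, and with the appropriate sign for $\delta$,
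$$\Lambda=\{(a,\alpha)\mid\delta a=r'\alpha\}.$$
The projection of $\Lambda$ to the second summand has kernel $S$ and image $\ker r$. Therefore
\begin{equation}\label{d1}
\dim\Lambda=\dim S+h^{1,1}-\operatorname{rank}r .
\end{equation}

Now project $\Lambda$ to the first summand. By \eqref{kos}, the kernel is the image of $H^1(\Omega^2\otimes L^{-1})\to H^1(\Omega^1)$. This map is Serre dual to $r$, so the kernel has dimension $\operatorname{rank}r$.

The image of the projection is the kernel of the iterated connecting map
$$\A\to H^2(\Omega^2\otimes L^{-1})=H^0(L)^*.$$
Extend $a\in\A$ to a smooth section $\kappa$ which is holomorphic near $Z$. The image of $a$ is represented, up to sign, by $\db(\tau\wedge\db\kappa)$. Its value on $s\in H^0(L)$ is $\pm\int s\,\tau\wedge\db\tau\wedge\db\kappa$. As $\db\tau\wedge\db\tau=0$, the Stokes theorem shows that this is a nonzero constant times $\langle a,s\rangle$. So the image of the projection is $S^\perp$, and
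\begin{equation}\label{d2}
\dim\Lambda=\dim\A-\dim S+\operatorname{rank}r .
\end{equation}
Adding \eqref{d1} and \eqref{d2} proves the lemma.

System \eqref{sys} defines a foliation of some degree $e\le n$ on $\PP^2$. For it $L=\mathcal O(e-1)$ and $\sum\mu_p=e^2+e+1$. Let $i_p$ be the Poincar\'e index of a real singular point, and put $i_p=0$ at the nonreal ones. The Poincar\'e--Hopf theorem on $\R\PP^2$ gives $\sum i_p=1$. Hence
\begin{equation}\label{sum}
\sum_p(\mu_p+i_p)=e^2+e+2 .
\end{equation}

All our upper bounds rest on the next theorem.

{\bf Theorem 2.1.} {\it Let \eqref{sys} have $c$ centers. Suppose that its foliation on $\PP^2$ has a cofactor $K$ with $[K]\ne0$ which vanishes at every real singular point of negative index and at $s$ of the centers. Then $c+s\le n^2+1$.}

{\bf Proof.} By Lemma 2.1 we have $\langle K,K\rangle=[K]^2\ne0$, so $K|_Z\ne0$. Put $l_p=\dim K\A_p$. The annihilator of $K|_Z$ defines a subscheme $Z'\subset Z$ of length $\sum l_p$.

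The functional $a\mapsto\langle K,a\rangle$ descends to a nonzero functional on $H^0(Z',L|_{Z'})$. By Lemma 2.1 it vanishes on all forms of degree $e-1$. But a scheme of length at most $e$ imposes independent conditions on such forms. Consequently
\begin{equation}\label{len}
\sum_pl_p\ge e+1 .
\end{equation}

Let $\nu\ge1$ be the order of $V$ at a real singular point $p$, and let $\m$ be the maximal ideal. If $K(p)=0$, then
$$\mu_p-l_p=\dim\frac{\mathcal O_p}{(K,A,B)}\ge\dim\frac{\mathcal O_p}{(K)+\m^\nu}\ge\frac{\nu(\nu+1)}2-\frac{\nu(\nu-1)}2=\nu .$$
One component of $V$ has order $\nu$, and so has at most $2\nu$ zeros on a small circle around $p$. This gives $|i_p|\le\nu$.

It follows that $\mu_p+i_p\ge l_p$ at the points of negative index. At all other points this inequality is obvious. At a center we have $\mu_p+i_p\ge l_p+1$, and $\mu_p+i_p\ge l_p+2$ if $K$ vanishes there. Now \eqref{sum} and \eqref{len} give
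$$e^2+e+2\ge e+1+c+s ,$$
and the theorem follows.

\section{Positive cofactors}

A singular point is {\it reduced} if its eigenvalues are not both zero and their ratio is not a positive rational number. By Seidenberg's theorem, finitely many blow-ups at nonreduced points make all singular points reduced. Further blow-ups preserve this property. There are three types of reduced points; see \cite[Ch.~1]{Br}.

(a) The ratio $\lambda_2/\lambda_1$ is negative. There are exactly two separatrices, and they are smooth and transversal.

(b) The ratio is nonreal or positive irrational. The field is linearizable, and the two axes are its only separatrices.

(c) The point is a saddle-node. After a change of coordinates and multiplication by a unit,
\begin{equation}\label{sn}
V=x^{k+1}\partial_x+B\,\partial_y,\qquad k\ge1,\quad B_y(0)\ne0 .
\end{equation}
Here $\A_p=\C[x]/(x^{k+1})$ and $\langle x^k,1\rangle_p=1/B_y(0)$. The strong separatrix $x=0$ has cofactor $x^k$. The only other formal separatrix is the weak one. It is smooth and transversal to $x=0$, and its cofactor takes the value $B_y(0)$ at $p$.

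{\bf Definition 3.1.} Let all singular points of $\F$ be reduced. A cofactor $K$ is {\it positive} if $[K]$ is a real class and, at every singular point $p$,
\begin{equation}\label{pos}
K\in\m^{[\mu_p/2]}\A_p,\qquad\langle K,K\rangle_p\ge0 .
\end{equation}

On $\m^{[\mu_p/2]}\A_p$ the residue form is zero when $\mu_p$ is even. When $\mu_p$ is odd it is the square of a linear form $z_p$, and the inequality in \eqref{pos} says that $z_p(K)$ is real. Thus positive cofactors form a real vector space. They vanish at all saddle-nodes.

{\bf Lemma 3.1.} {\it Let all singular points of $\F$ be reduced.

$(1)$ There is a positive cofactor with nonzero class.

$(2)$ If $K$ is positive and $[K]\ne0$, then $[K]\cdot H\ne0$ for every real $(1,1)$-class $H$ with $H^2>0$.

$(3)$ If $K,K'$ are positive and $[K']\ne0$, then there is $t\in\R$ such that $K(p)=tK'(p)$ at all singular points.}

{\bf Proof.} By Lemmas 2.1 and 2.2, $\Lambda$ is an isotropic subspace of half dimension for the nondegenerate form $\langle a,a\rangle-\alpha^2$ on $\A\oplus H^{1,1}$. The subspace $I=\bigoplus_p\m^{[(\mu_p+1)/2]}\A_p$ is isotropic, and
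$$I^\perp=\bigoplus_p\m^{[\mu_p/2]}\A_p\oplus H^{1,1}.$$
Therefore the image $\Lambda'$ of $\Lambda\cap I^\perp$ in $I^\perp/I$ is again isotropic of half dimension.

By the Hodge index theorem, the intersection form on real $(1,1)$-classes has exactly one positive square. Take as coordinates on $I^\perp/I$ the forms $z_p$, together with real coordinates diagonalizing the intersection form. Then our form becomes
$$z_1^2+\dots+z_N^2-\zeta^2 ,$$
where $\zeta$ is one of the coordinates of the class. The real dimension of $\Lambda'$ is $N+1$.

Consider the map $\Lambda'\to\R^{N+1}$ given by $(z,\zeta)\mapsto(\operatorname{Im}z,\operatorname{Re}\zeta)$. On its kernel the form equals $\sum|z_j|^2+|\zeta|^2$. So the map is injective, and hence bijective. Take the element with $\operatorname{Im}z=0$ and $\operatorname{Re}\zeta=1$. Then $\zeta^2=\sum z_j^2\ge0$, which forces $\zeta=1$. Any cofactor representing this element proves (1).

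If $K$ is positive, then $[K]^2=\sum_p\langle K,K\rangle_p\ge0$. So (2) follows from the Hodge index theorem.

For (3), fix an ample class $H$ and choose $t$ with $[K-tK']\cdot H=0$. By (2), $[K-tK']=0$. The nonnegative numbers $\langle K-tK',K-tK'\rangle_p$ then have sum zero. Hence $K-tK'$ vanishes at every nondegenerate singular point. It also vanishes at the saddle-nodes. The lemma is proved.

We now show that positivity survives under algebraic maps.

Let $\phi:\Gamma\to Y$ be a surjective morphism of smooth projective surfaces. Let $\F$ be a foliation on $Y$ with reduced singular points, and give $\Gamma$ the induced foliation. For local generators $V$ on $\Gamma$ and $W$ on $Y$ we have
$$d\phi(V)=\rho\cdot W\circ\phi$$
with a meromorphic function $\rho$.

This function is in fact holomorphic. It has no pole along a curve which is not mapped to a singular point of $\F$. If a curve is mapped to a singular point, blow up that point. The lift of $W$ is again a generator, with reduced singular points. By Zariski's lemma on divisorial valuations, after finitely many such steps the image of the curve is no longer a singular point. So $\rho$ has no pole along this curve either.

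Consequently a cofactor $K$ on $Y$ has a pull-back $\phi^*K$, given by $\rho\cdot K_i\circ\phi$ and $\phi^*\theta_{ij}$. The pull-back of $\xi(W)$ is $(\phi^*\xi)(V)$, so pull-back respects the relation $\equiv$. Preimages of invariant curves are invariant, and $\phi^*K_D=K_{\phi^*D}$.

{\bf Lemma 3.2.} {\it Suppose that the foliations on both $Y$ and $\Gamma$ have only reduced singular points. Let $K$ be a positive cofactor on $Y$ with $[K]\ne0$. Then there is a real combination $D$ of invariant curves, each contracted by $\phi$ to a singular point of $\F$, such that $\phi^*K+K_D$ is positive and has nonzero class.}

{\bf Proof.} For any such $D$ the class $\phi^*[K]+[D]$ is real. Its direct image is $(\deg\phi)[K]\ne0$. It remains to choose $D$ and to verify \eqref{pos} at each singular point $q\in\Gamma$. Put $p=\phi(q)$. We use coordinates $(u,v)$ at $p$, and denote the eigenvalues of $W$ by $\sigma_1,\sigma_2$. The divisor $D$ will lie over points of type (b) only.

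{\it Case 1: $p$ is regular.} Locally $K=\xi(W)$ for some holomorphic form $\xi$. So $\phi^*K\equiv0$ at $q$.

{\it Case 2: $p$ is of type} (a). Let $C_1=\{u=0\}$ and $C_2=\{v=0\}$ be the separatrices. Positivity means that $K(p)=it\sigma_1$ with $t\in\R$. Thus $K\equiv itK_{C_1}$ and $\phi^*K\equiv itK_{\phi^*C_1}$.

The effective divisor $\phi^*(|\sigma_2|C_1+|\sigma_1|C_2)$ passes through $q$. Its cofactor vanishes at $q$, because $|\sigma_2|\sigma_1+|\sigma_1|\sigma_2=0$.

If $q$ is nondegenerate, this forces $\lambda_2/\lambda_1<0$. By \eqref{eig} we get $\phi^*K(q)\in i\R\lambda_1$, which is \eqref{pos}. If $q$ is a saddle-node, the divisor cannot contain the weak separatrix. Then $\phi^*K$ is a multiple of $x^k$ in $\A_q$, in the notation of \eqref{sn}, and \eqref{pos} holds with residue zero.

{\it Case 3: $p$ is of type} (b). Take $W=\sigma_1u\partial_u+\sigma_2v\partial_v$, and let $C_1,C_2$ be as above. For any nonzero complex numbers $\sigma_1,\sigma_2$,
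\begin{equation}\label{cos}
\frac{(|\sigma_2|\sigma_1+|\sigma_1|\sigma_2)^2}{\sigma_1\sigma_2}
=2|\sigma_1\sigma_2|\Big(1+\cos\arg\frac{\sigma_1}{\sigma_2}\Big)\ge0 .
\end{equation}
In the present case this number is positive. Hence $K\equiv tK_\Delta$ for some real $t$, where $\Delta=|\sigma_2|C_1+|\sigma_1|C_2$.

Let $\eta=\sigma_2\,du/u-\sigma_1\,dv/v$. For each component $E$ of $\phi^{-1}(C_1\cup C_2)$, let $r_E$ be the residue of $\phi^*\eta$ along $E$. It is nonzero, since $\sigma_1/\sigma_2\notin\mathbb Q$. If $E$ is not contracted to $p$, then $|r_E|$ is the multiplicity of $E$ in $\phi^*\Delta$. So we may define the part of $D$ over $p$ to be
$$t\Big(\sum_E|r_E|E-\phi^*\Delta\Big).$$
At $q$, the cofactor $\phi^*K+K_D$ is then congruent to that of $t\sum|r_E|E$.

The curves $E$ are invariant. So at most two branches pass through $q$, and they are smooth and transversal. If there were only one, say $x=0$, the form $x\phi^*\eta$ would not vanish and $q$ would be regular. Hence there are two, and
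$$\phi^*\eta=r_1\frac{dx}{x}+r_2\frac{dy}{y}+\hbox{a holomorphic form}.$$
The eigenvalues at $q$ can be taken to be $\lambda_1=r_2$ and $\lambda_2=-r_1$. The value of our cofactor is $t(|\lambda_2|\lambda_1+|\lambda_1|\lambda_2)$. Now \eqref{pos} follows from \eqref{cos}.

{\it Case 4: $p$ is of type} (c). Here $K(p)=0$, which settles the case of nondegenerate $q$. Let $q$ be a saddle-node, and write
$$W=u^{k+1}\partial_u+G\,\partial_v,\qquad V=x^{l+1}\partial_x+B\,\partial_y .$$
We have $K\equiv u^mb(u)$ with $2m\ge k$.

The cofactor of $u\circ\phi$ is $\rho u^k$, and it vanishes at $q$. Therefore $u\circ\phi$ is a unit times $x^a$, with $a\ge1$, and
\begin{equation}\label{rho}
\rho u^k\equiv ax^l\quad\hbox{in }\ \A_q=\C[x]/(x^{l+1}).
\end{equation}
So $\rho$ has order $l-ak\ge0$ in this ring. Twice the order of $\phi^*K\equiv\rho u^mb(u)$ is at least
$$l+(l-ak)+a(2m-k)\ge l .$$
This is the first condition in \eqref{pos}.

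The residue $\langle\phi^*K,\phi^*K\rangle_q$ is zero unless $\rho(q)\ne0$ and $2m=k$. In that case \eqref{rho} gives
$$\langle\phi^*K,\phi^*K\rangle_q=\frac{a\rho(q)b(0)^2}{B_y(q)}
=a\,\frac{\rho(q)G_v(p)}{B_y(q)}\,\langle K,K\rangle_p .$$
The equation of the formal weak separatrix at $p$ has a nonzero pull-back, because the Jacobian of $\phi$ is not identically zero. Applying \eqref{eig} to it, we see that $\rho(q)G_v(p)/B_y(q)$ is a positive integer. So the residue is nonnegative, and the lemma is proved.

{\bf Lemma 3.3.} {\it Let $\pi:Y\to\PP^2$ be the reduction of singularities of a foliation, and let $\tilde K$ be a cofactor on $Y$. There is a cofactor $K$ on $\PP^2$ of class $\pi_*[\tilde K]$ which has the same values as $\tilde K$ at the reduced singular points of $\PP^2$. It vanishes at every singular point whose linear part is nilpotent or zero.}

{\bf Proof.} Consider first one blow-up, at a point $p$, with exceptional curve $E$ and local equations $x_i$ of $E$. Write the class upstairs as $\pi^*\alpha+a[E]$. After a modification by a coboundary, the cocycle is $\pi^*\theta_{ij}+a\,d\log(x_i/x_j)$, where $\theta_{ij}$ represents $\alpha$.

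The sections $\tilde K_i-a\,dx_i/x_i$ define a cofactor outside $p$. It extends across $p$ by the Hartogs theorem, and has class $\alpha$. Repeating this step gives $K$.

Let the lift of $V$ be $\hat V=x^m\tilde V$, where $\tilde V$ is a generator and $E=\{x=0\}$. By construction,
\begin{equation}\label{bl}
K\circ\pi+a\,\hat V(x)/x=x^m\tilde K .
\end{equation}
If the linear part of $V$ at $p$ is zero, then $m\ge1$ and $\hat V(x)/x$ vanishes on $E$. So $K(p)=0$.

Otherwise let the linear part be $y\partial_x$. In the chart $y=xt$ we have
$$\hat V=\big(xt+O(x^2)\big)\partial_x+\big(-t^2+O(x)\big)\partial_t .$$
The origin of this chart is a singular point with nilpotent or zero linear part. By induction on the length of the reduction, $\tilde K$ vanishes there. So does $\hat V(x)/x$. Now \eqref{bl} gives $K(p)=0$, as required.

\section{Estimate of $C_r(n)$}

{\bf Theorem 4.1.} {\it Let \eqref{sys} have $c$ centers, of which $j$ are nondegenerate and not algebraically reducible. Then
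\begin{equation}\label{main}
2c-j\le n^2+1 .
\end{equation}
Moreover, $C_r(n)=[(n^2+1)/2]$.}

{\bf Proof.} Let $\pi:Y\to\PP^2$ be the reduction of singularities obtained by blowing up nonreduced points only. It is defined over $\R$. By Lemma 3.1 there is a positive cofactor $\tilde K$ on $Y$ with $[\tilde K]\cdot\pi^*H=1$, where $H$ is the class of a line.

The complex conjugate of $\tilde K$ is also positive and satisfies the same normalization. Replacing $\tilde K$ by the mean of the two, we may assume that it takes real values at real singular points, for real generators $V$. Let $K$ be the cofactor on $\PP^2$ given by Lemma 3.3. Its class is $H\ne0$.

By Lemma 3.3, $K$ vanishes at the points with nilpotent or zero linear part. These include all degenerate centers. By \eqref{pos} it vanishes at the saddle-nodes. At a real hyperbolic saddle, $K(p)$ is real, $\lambda_1\lambda_2<0$, and $K(p)^2/(\lambda_1\lambda_2)\ge0$; so $K(p)=0$. Thus $K$ vanishes at every real singular point of negative index.

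Now let $p$ be a nondegenerate center satisfying \eqref{red}. We claim that $K(p)=0$. Note that $p$ is of type (a), so $\pi$ is an isomorphism near it.

Let $\Gamma$ be the normalization of $\PP^2$ in the field $\C(x,y,f,g,h(f,g))$. The given holomorphic germs determine a point $q\in\Gamma$ over $p$ at which $\Gamma\to\PP^2$ is a local biholomorphism. In the same way, the field $\C(u,v,h)$ and the germ $h$ determine a surface $Y'$ with a smooth point $o$. The foliation $dv=h\,du$ on $Y'$ is regular at $o$.

Since $df\wedge dg\not\equiv0$, the substitution $u=f$, $v=g$ gives a dominant rational map from $\Gamma$ to $Y'$. It is holomorphic at $q$ and sends $q$ to $o$. By \eqref{red}, the foliations on $\PP^2$ and on $Y'$ induce the same foliation on $\Gamma$.

First resolve the singularities of $Y'$ and reduce those of its foliation. Then resolve the singularities of $\Gamma$, remove the indeterminacy of its maps to $Y$ and $Y'$, and reduce its foliation. None of these steps requires a change at $o$ or at $q$. We obtain morphisms
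$$\phi_1:\Gamma\to Y,\qquad\phi_2:\Gamma\to Y'$$
to which Lemma 3.2 applies.

Apply that lemma to $\phi_1$ and $\tilde K$. It gives a positive cofactor $K_1$ on $\Gamma$. As $\phi_1$ is a local biholomorphism at $q$, we have $K_1(q)=K(p)$ for corresponding generators.

Next apply it to $\phi_2$ and a positive cofactor of nonzero class on $Y'$, which exists by Lemma 3.1. It gives a positive cofactor $K_2$ on $\Gamma$ with $[K_2]\ne0$. Since $\phi_2(q)=o$ is a regular point, Case 1 in the proof of Lemma 3.2 gives $K_2(q)=0$.

By Lemma 3.1(3), $K_1(q)=tK_2(q)=0$. This proves the claim.

So Theorem 2.1 applies with $s=c-j$, and gives \eqref{main}. In particular $2(c-j)\le n^2+1$, whence $C_r(n)\le[(n^2+1)/2]$.

For the opposite inequality we use the standard example \cite{CGM1,Ga}. Let $T$ be a polynomial of degree $n$ with $n$ simple real roots $a_i$, and consider
\begin{equation}\label{ex}
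\dot x=-T(y),\qquad\dot y=T(x).
\end{equation}
This system is Hamiltonian. Its centers are the points $(a_i,a_k)$ with $T'(a_i)T'(a_k)>0$, and their number is
$$\Big[\frac n2\Big]^2+\Big[\frac{n+1}2\Big]^2=\Big[\frac{n^2+1}2\Big].$$
Each of them satisfies \eqref{red} with $f=x$, $h=0$ and $g$ the Hamiltonian. The theorem is proved.

\section{Estimate of $C_L(n)$}

Suppose that \eqref{sys} has a Liouvillian first integral. By the theorem of Singer \cite{Si}, in the form given by Christopher \cite{Ch}, there are irreducible complex polynomials $f_j$, complex numbers $r_j$ and a rational function $R$ such that the multivalued form
$$\eta=e^{-R}\prod_jf_j^{-r_j}\,(P\,dy-Q\,dx)$$
is closed.

We add the line at infinity, with the appropriate exponent, to the curves $C_j=\{f_j=0\}$. We omit the curves with $r_j=0$. Near any point of $\PP^2$ we then have
$$\eta=Ue^{-R}\prod_jf_j^{-r_j}\,(A\,dy-B\,dx),$$
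where $U$ is a unit and the $f_j$ are now local equations. Closedness reads
\begin{equation}\label{cl}
\operatorname{div}V+\frac{V(U)}U=V(R)+\sum_jr_j\frac{V(f_j)}{f_j}.
\end{equation}
Comparing orders of poles, we see that the polar curves of $R$ and the curves $C_j$ are invariant. It follows that $V(R)$ is holomorphic.

{\bf Lemma 5.1.} {\it There is a cofactor of nonzero class on $\PP^2$ which vanishes at all singular points of types {\rm(a)} and {\rm(c)}, and at all singular points with nilpotent or zero linear part.}

{\bf Proof.} In the first three cases below we take $K_D$ for a nonzero invariant divisor $D$ with nonnegative real coefficients. Its class is nonzero. By \eqref{eig} it vanishes at the points with nilpotent or zero linear part.

At a point of type (c) we need $D$ not to contain the weak separatrix. At a point of type (a), take the separatrices as axes. If $x=0$ and $y=0$ have multiplicities $a$ and $b$ in $D$, we need
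\begin{equation}\label{bal}
a|\lambda_1|=b|\lambda_2| .
\end{equation}

{\it Case 1: $R$ is not constant.} Let $D$ be the polar divisor of $R$. Suppose that a smooth separatrix $y=0$ has multiplicity $b>0$ in $D$. Write $R=y^{-b}(w(x)+\cdots)$, where $w\ne0$ is meromorphic. Let $\lambda_1$ be the eigenvalue along the separatrix and $\lambda_2$ the other one. The coefficient of $y^{-b}$ in $V(R)$ vanishes, and this gives
$$\lambda_1\operatorname{ord}w=b\lambda_2 .$$
For a weak separatrix this is impossible, since $\lambda_1=0\ne\lambda_2$.

At a point of type (a) we have $\operatorname{ord}w\ge-a$, so $a|\lambda_1|\ge b|\lambda_2|>0$. Exchanging the axes gives the reverse inequality. Thus \eqref{bal} holds.

From now on $R$ is constant. We assign the exponent $0$ to a separatrix which is not a branch of any $C_j$. At a point of type (a), let $r$ and $r'$ be the exponents of $x=0$ and $y=0$. Evaluating \eqref{cl} at the point gives
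\begin{equation}\label{rr}
(r-1)|\lambda_1|=(r'-1)|\lambda_2| .
\end{equation}

At a point of type (c), the same evaluation shows that the weak separatrix is a branch of some $C_j$ with $r_j=1$. Take it as $y=0$ in \eqref{sn}, and let $r$ be the exponent of the strong separatrix. The residue of $\eta$ along $y=0$ is a constant times $U(x,0)x^{k+1-r}$. It must be constant, as $\eta$ is closed. So $r=k+1\ge2$.

{\it Case 2: some $r_j$ lies outside the real ray $(-\infty,1]$.} Let $D=\sum|r_j-1|\,C_j$, the sum being over all such $j$. Then \eqref{rr} implies \eqref{bal}, and $D$ contains no weak separatrix.

In the remaining cases all $r_j$ are real and at most $1$. So there are no points of type (c). The branches of $\eta$ differ by constant factors of modulus $1$.

{\it Case 3: some $r_j$ equals $1$.} For each such $j$, the residue of $\eta$ along $C_j$ has a constant nonzero modulus $m_j$. Let $D=\sum m_jC_j$, the sum being over these $j$.

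By \eqref{rr}, at a point of type (a) either both separatrices belong to $D$ or neither does. If both do, the residues along $x=0$ and $y=0$ are proportional to $-\lambda_2$ and $\lambda_1$. This gives \eqref{bal}.

{\it Case 4: all $r_j<1$.} Near a regular point of the foliation, $\eta$ has a primitive $F$. It is holomorphic off the curves $C_j$. Near $C_j$ it can be chosen as $f_j^{1-r_j}$ times a holomorphic function. In both situations $|F|^2$ is single-valued, continuous, plurisubharmonic and constant on leaves.

The currents $i\partial\db|F|^2=i\eta\wedge\bar\eta$ define a nonzero closed positive current on $\PP^2\setminus Z$. By Harvey's theorem \cite{Ha}, a closed positive $(1,1)$-current on a surface extends across isolated points. Let $\varphi_i$ be local plurisubharmonic potentials of the extension.

Outside $Z$, each $\varphi_i$ differs locally from $|F|^2$ by a pluriharmonic function. Hence $K_i=V(\varphi_i)$ is holomorphic there, and it extends across $Z$. Together with $\theta_{ij}=\partial(\varphi_i-\varphi_j)$, these sections form a cofactor $K$. Its class is a nonzero multiple of the class of the current, so $[K]\ne0$.

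At a point $p$ of type (a) we have
$$\eta=x^{1-r}y^{1-r'}\Big(A_1\frac{dx}x+B_1\frac{dy}y\Big),$$
where $A_1,B_1$ are holomorphic and both exponents are positive. Termwise integration gives a primitive $F$ equal to $x^{1-r}y^{1-r'}$ times a holomorphic function. So $|F|^2$ is a potential near $p$ as well, and $K(p)=0$.

Finally, let the linear part at $p$ be nilpotent or zero, and use coordinates $z$ centered at $p$. Fix $t\in\C$ and let $\Phi$ be the time-$t$ map of $V$. For a potential $\varphi$ near $p$,
$$\varphi(\Phi(z))-\varphi(z)\to2\operatorname{Re}\big(tK(p)\big)\quad\hbox{as }z\to0 .$$
The differential of $\Phi$ at $p$ is unipotent. So for each $\varepsilon>0$ there is a Hermitian norm with $|\Phi(z)|\le e^\varepsilon|z|$ near $0$.

The function $M(s)=\max_{|z|=e^s}\varphi$ is nondecreasing and convex. As $s\to-\infty$, its slope tends to the Lelong number $\gamma$ of $\varphi$, which is finite and independent of the norm. Therefore
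$$2\operatorname{Re}\big(tK(p)\big)\le\lim_{s\to-\infty}\big(M(s+\varepsilon)-M(s)\big)=\varepsilon\gamma .$$
Since $\varepsilon$ and $t$ are arbitrary, $K(p)=0$. The lemma is proved.

{\bf Theorem 5.1.} {\it For all $n\ge1$ we have $C_L(n)=[(n^2+1)/2]$.}

{\bf Proof.} A center, or a real singular point of negative index, either has nilpotent or zero linear part or is of type (a) or (c). By Lemma 5.1, Theorem 2.1 applies with $s=c$, and gives $2c\le n^2+1$. The Hamiltonian system \eqref{ex} attains this bound. The theorem is proved.

\begin{thebibliography}{99}

\bibitem{Bo} R. Bott, Vector fields and characteristic numbers, Michigan Math. J. 14 (1967), 231--244.

\bibitem{Br} M. Brunella, Birational Geometry of Foliations, IMPA Monographs 1, Springer, 2015.

\bibitem{CL} J. B. Carrell, D. I. Lieberman, Vector fields and Chern numbers, Math. Ann. 225 (1977), 263--273.

\bibitem{Ch} C. Christopher, Liouvillian first integrals of second order polynomial differential equations, Electron. J. Differential Equations 1999, No. 49.

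\bibitem{CS} C. Christopher, D. Schlomiuk, On general algebraic mechanisms for producing centers in polynomial differential systems, J. Fixed Point Theory Appl. 3 (2008), 331--351.

\bibitem{CGM1} A. Cima, A. Gasull, F. Ma\~nosas, On polynomial Hamiltonian planar vector fields, J. Differential Equations 106 (1993), 367--383.

\bibitem{CGM2} A. Cima, A. Gasull, F. Ma\~nosas, Some applications of the Euler--Jacobi formula to differential equations, Proc. Amer. Math. Soc. 118 (1993), 151--163.

\bibitem{Ga} A. Gasull, Some open problems in low dimensional dynamical systems, SeMA J. 78 (2021), 233--269; arXiv:2012.02524.

\bibitem{GH} P. Griffiths, J. Harris, Principles of Algebraic Geometry, Wiley, 1978.

\bibitem{Ha} R. Harvey, Removable singularities for positive currents, Amer. J. Math. 96 (1974), 67--78.

\bibitem{Kh} A. G. Khovanskii, Index of a polynomial vector field, Funct. Anal. Appl. 13 (1979), 38--45.

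\bibitem{Pe} I. Petrowsky, On the topology of real plane algebraic curves, Ann. of Math. 39 (1938), 189--209.

\bibitem{Si} M. F. Singer, Liouvillian first integrals of differential equations, Trans. Amer. Math. Soc. 333 (1992), 673--688.

\bibitem{Zo} H. \.Zo\l\k{a}dek, The classification of reversible cubic systems with center, Topol. Methods Nonlinear Anal. 4 (1994), 79--136.

\end{thebibliography}
\end{document}
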